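# Sign of the Geometric Energy in Jahn-Teller Chains: Exact Ordering of Winding States and Stripe Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

The geometric energy of $e_g$ electrons, originally calculated for one electron on two MnO$_6$ octahedra, is studied rigorously at finite density. On a straight ring with static distortions, every nonzero winding number is shown to cost an extensive energy at any Jahn-Teller coupling if the hole density satisfies $1/2\le x<1$. The value $1/2$ is sharp. On zigzag paths without double occupancy, every corner is shown to raise the energy, also with quantum phonons. For large on-site repulsion, the Wigner-crystal path therefore lies strictly below the paired-stripe path at $x=2/3,3/4,\dots$. Uniform stress is excluded as a way to stabilize the wound states, both for two sites and for zigzag paths without double occupancy.

## 1. Introduction

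The order of quantum levels can sometimes be decided from the phase structure of the wavefunction alone. For the exchange interaction, Lieb and Mattis turned the singlet-triplet order of two electrons into a theorem for any number of electrons in one dimension [1].

The Berry phase [2] suggests a counterpart. Takada, Hotta, and Koizumi defined the geometric energy as the energy difference between states of different winding number $w$ [3]. For one electron on two Jahn-Teller (JT) centers, they found numerically that $w=0$ lies below $w=1$, and suggested that stress might reverse this order. They also reported that the Wigner-crystal (WC) structure [4] of La$_{1-x}$Ca$_x$MnO$_3$ lies slightly below the paired-stripe (PS) structure [5].

Hotta *et al.* [6] later argued from the kinetic energy that the untwisted state is lower for $x\ge1/2$, noting that it is not at $x=0$. They classified zigzag paths by their corners, compared short periods numerically, and left the WC-PS competition open. A change of orbital occupation at half filling has also been found in effective models of cooperative JT chains [7], and level ordering has been proved for a single dynamic JT center [8]. We know of no proof of the sign of the geometric energy for many electrons.

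This paper supplies such proofs. The systems are defined in Sec. 2. Section 3 treats the straight ring, and Sec. 4 treats zigzag paths and the stripe structures.

## 2. Many-Jahn-Teller-Center System and Parallel Transport

Take $M=(1-x)N$ spin-polarized $e_g$ electrons on $N$ octahedra. Let $a_j$ and $b_j$ annihilate $d_{x^2-y^2}$ and $d_{3z^2-r^2}$ electrons, with number operators $n_j^a$, $n_j^b$, and $n_j=n_j^a+n_j^b$. Writing $g\equiv E_{\rm JT}>0$, we consider

$$
H=T+\sum_jH_j+U\sum_jn_j^an_j^b,\qquad H_j=g\left(|\mathbf q_j|^2-2\mathbf q_j\cdot\boldsymbol\tau_j\right).\tag{1}
$$

Here $\mathbf q_j=(q_j^{(2)},q_j^{(3)})$ is the distortion, $\boldsymbol\tau_j=(-a_j^\dagger b_j-b_j^\dagger a_j,\ n_j^b-n_j^a)$, and $U\ge0$.

On a *straight ring* along $z$, the hopping term is $T=-t\sum_{j=1}^N(b_j^\dagger b_{j+1}+{\rm h.c.})$ with $t>0$, and the distortions are static. The parallel transport of Ref. [3] advances the JT phase by the same amount on each bond:

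$$
\mathbf q_j=q_j(\sin\theta_j,\cos\theta_j),\qquad q_j\ge0,\qquad\theta_j=\theta_1+2\pi w(j-1)/N.\tag{2}
$$

Let $E^{(w)}$ be the minimum of $\langle H\rangle$ over all $M$-electron states, all amplitudes $q_j$, and $\theta_1$. The case $N=2$, $M=1$ is the problem of Ref. [3] with transfer integral $2t$.

A *zigzag path* $\Gamma$ is an open chain whose bonds point along $x$ or $y$. As in Ref. [6], a bond transfers one orbital between its ends with amplitude $-t$. This orbital is $u_-$ for an $x$ bond and $u_+$ for a $y$ bond, where

$$
u_\pm=(\sqrt3\,a\pm b)/2 .
$$

A corner is a site where the direction changes. A periodic path with $2w_{\rm t}$ corners per period has topological winding number $w_{\rm t}$ [6].

## 3. Geometric Energy

**Theorem 1.** *(i) Fix $t,g>0$ and $1/2\le x<1$. There is $c>0$ such that, for $M/N\to1-x$ and all large $N$,*

$$
E^{(w)}-E^{(0)}\ge cN\qquad\text{for all }w\not\equiv0\ ({\rm mod}\ N)\text{ and all }U\ge0.\tag{3}
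$$

*For $M=N/2$, this holds for every $N=2,6,10,\dots$.*

*(ii) There is a numerical constant $C$ such that, for $0\le x<1/2$, even $N\ge4$, $U\le g$, and $g\ge Ct/(1-2x)$,*

$$
E^{(N/2)}-E^{(0)}\le-\frac{(1-2x)t^2}{60g}N.\tag{4}
$$

### 3.1 Reduction to one orbital

Completing the square and dropping the $U$ term gives

$$
\langle H\rangle+gM\ge\langle T\rangle+g\sum_j\left(\langle n_j\rangle-|\langle\boldsymbol\tau_j\rangle|^2\right)+g\sum_j|\mathbf q_j-\langle\boldsymbol\tau_j\rangle|^2.\tag{5}
$$

For a state $\varphi$ of $b$ electrons alone, with densities $m_j$, define

$$
F[\varphi]=\langle T\rangle_\varphi+g\sum_jm_j(1-m_j).
$$

Let $F_N(M)$ be its minimum for $M$ electrons. For one electron on an isolated bond the minimum is $-\delta$, where $\delta=t-g/2$ for $g\le t$ and $\delta=t^2/2g$ for $g\ge t$. Choosing $\theta_j=0$ and $q_j=m_j$, and then using $M$ disjoint bonds, we obtain

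$$
E^{(0)}+gM\le F_N(M)\le-\delta M\qquad(M\le N/2).\tag{6}
$$

Now expand an arbitrary state as $\sum_A\sqrt{p_A}\,|A\rangle\otimes\varphi_A$, where $A$ is the set of sites carrying an $a$ electron. The operator $T$ does not change $A$.

The length $|\langle\boldsymbol\tau_j\rangle|$ is at most the probability that site $j$ is singly occupied. Given $A$, this probability is $m_j$ for $j\notin A$ and $1-m_j$ for $j\in A$, where $m_j$ refers to $\varphi_A$. Convexity of the square and the identity $1+m-(1-m)^2=m(1-m)+2m$ turn (5) into

$$
\langle H\rangle+gM\ge\sum_Ap_A\Phi_A+g\sum_j|\mathbf q_j-\langle\boldsymbol\tau_j\rangle|^2,\qquad\Phi_A=F[\varphi_A]+2g\sum_{j\in A}m_j.\tag{7}
$$

### 3.2 Cost of an $a$ electron

We claim that for $x\ge1/2$ there is $\lambda>0$ such that

$$
\Phi_A\ge F_N(M)+\lambda|A|-o(N)\tag{8}
$$

uniformly in $A$ and $\varphi_A$. The error term is absent if $M=N/2$ and $N\equiv2\pmod4$.

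We begin with that case. Period-two order in the half-filled static Holstein model is known [9], but we need a bound that resolves individual sites. Let $h$ be the one-particle matrix of $T+\sum_jv_jn_j^b$, with arbitrary real $v_j$. Then

$$
\det(i\omega-h)={\rm tr}\prod_j\begin{pmatrix}i\omega-v_j&-t\\t&0\end{pmatrix}-2t^N .
$$

The $j$th factor has singular values $te^{\pm\kappa_j}$, where $2t\sinh\kappa_j=(\omega^2+v_j^2)^{1/2}$. Hölder's inequality for traces and superadditivity of the geometric mean give

$$
|\det(i\omega-h)|\le t^N\prod_j(2\cosh N\kappa_j+2)^{1/N}=\prod_{j,k}(\omega^2+v_j^2+4t^2\cos^2k)^{1/2N}.
$$

Here $k$ runs over $2\pi l/N$, $l=1,\dots,N$, and the equality uses that $N/2$ is odd. Since $|e|=\pi^{-1}\int_0^\infty\ln(1+e^2/\omega^2)\,d\omega$, every state $\varphi$, with any number of electrons, obeys

$$
\langle T\rangle+\sum_jv_j(m_j-\tfrac12)\ge-\tfrac12{\rm Tr}|h|\ge-\sum_j\chi(v_j),\qquad\chi(v)=\frac1{2N}\sum_k\sqrt{v^2+4t^2\cos^2k}.
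$$

Optimizing each $v_j$ yields $F[\varphi]\ge\sum_jy(m_j)$, where

$$
y(m)=gm(1-m)-\inf_v\left[\chi(v)+v(m-\tfrac12)\right].
$$

We have $gm(1-m)=\min_v[v(m-\frac12)+v^2/4g+g/4]$ and $\chi(v)\le\frac12\sqrt{v^2+4t^2}$. These imply, respectively,

$$
y(m)\ge y_0\equiv\min_v\left[\frac g4+\frac{v^2}{4g}-\chi(v)\right],\qquad y(m)\ge-2t\sqrt m .
$$

The half-filled ground state of the potential $(-1)^jv$, at the minimizing $v$, has $F\le Ny_0$. Hence $F_N(N/2)=Ny_0$, and $y_0\le-\delta/2$ by (6).

If $\sqrt m<\delta/8t$, then $y(m)-y_0\ge\delta/4$. Otherwise $2gm\ge\lambda_0\equiv g\delta^2/32t^2$. Since $\lambda_0\le\delta/4$, we always have $y(m)+2gm\ge y_0+\lambda_0$. This proves (8) with $\lambda=\lambda_0$.

For general density, put $f(\rho)=\lim F_N(M)/N$ as $M/N\to\rho$. Cutting a bond changes $F$ by at most $t$, and $F$ is additive for products of fixed-number states on adjacent segments. The usual concatenation argument therefore shows that $f$ exists, is convex, and satisfies $F_N(M')\ge Nf(M'/N)-t$ for all $M'$.

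The transformation $b_j\to(-1)^jb_j^\dagger$ gives $f(\rho)=f(1-\rho)$. Thus $f$ has a supporting line of slope $-\nu\le0$ at $\rho=1-x\le1/2$. There are two cases.

- If $\nu>0$, then (8) holds with $\lambda=\nu$, because $\varphi_A$ has $M-|A|$ electrons.
- If $\nu=0$, then $f(\rho)=f(1/2)$. Insert at most three empty sites to make $N\equiv2\pmod4$, which changes $F$ by at most $t$. The preceding bound gives (8) with $\lambda=\lambda_0$.

### 3.3 Cost of winding

Take the minimizing state for $w\not\equiv0$, and write $\bar a_j=\langle n_j^a\rangle$ and $\bar b_j=\langle n_j^b\rangle$. By (6)–(8),

$$
E^{(w)}-E^{(0)}\ge\sum_jR_j-o(N),\qquad R_j=g|\mathbf q_j-\langle\boldsymbol\tau_j\rangle|^2+\lambda\bar a_j.\tag{9}
$$

If $E^{(w)}+gM>-\delta M/2$, then (3) already follows from (6). Otherwise (5) gives $-\langle T\rangle\ge\delta M/2$, as we now assume.

Set $\alpha=\pi\delta M/(8tN)\le\pi/16$, and call site $j$ aligned if $|\theta_j|<\alpha$ modulo $2\pi$. Two neighbors can both be aligned only if the phase step, taken in $(-\pi,\pi]$, is smaller than $2\alpha$ in magnitude. The $\theta_j$ then cover uniformly a regular grid on the circle with spacing below $2\alpha$, so at most $2\alpha N/\pi$ sites are aligned.

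Bonds with two aligned ends thus contribute at most $2\alpha Nt/\pi=\delta M/4$ to $-\langle T\rangle$. Any other bond contributes at most $2t\bar b_j^{1/2}$, where $j$ is a nonaligned end. Let a prime denote the sum over nonaligned sites. We obtain, using Hölder's inequality for the second bound,

$$
{\sum_j}'\bar b_j^{1/2}\ge\frac{\alpha N}{2\pi},\qquad{\sum_j}'\bar b_j^2\ge\left(\frac\alpha{2\pi}\right)^4N .
$$

At a nonaligned site,

$$
|\mathbf q_j-(0,\bar b_j)|\ge\bar b_j\sin\alpha,\qquad|\langle\boldsymbol\tau_j\rangle-(0,\bar b_j)|\le\bar a_j+2(\bar a_j\bar b_j)^{1/2}.
$$

Hence either $\bar a_j\ge\bar b_j\sin^2\alpha/36$ or $|\mathbf q_j-\langle\boldsymbol\tau_j\rangle|\ge\frac12\bar b_j\sin\alpha$. In both cases $R_j\ge\min(g,\lambda)\,\bar b_j^2\sin^2\alpha/36$. Therefore

$$
\sum_jR_j\ge\frac{\min(g,\lambda)}{36}\left(\frac\alpha{2\pi}\right)^4N\sin^2\alpha ,
$$

which proves (i). The bound is independent of $w$, so even one turn spread over the whole ring costs a finite energy per site.

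### 3.4 Reversal for $x<1/2$

For $w=N/2$, take $\theta_j=0$ and $q_j=1$ on the even sites, and $\theta_j=\pi$ on the odd sites. Place an $a$ electron, with $q_j=1$, on $M-N/2$ odd sites, and set $q_j=0$ on the other $xN$ odd sites. The remaining $N/2$ electrons fill a $b$ band separated from the others by a gap of order $g$. Second-order perturbation theory for this band gives

$$
E^{(N/2)}+gM\le-N\left[\frac{xt^2}g+\frac{(1-2x)t^2}{4g+U}\right]+O(Nt^3/g^2).\tag{10}
$$

For $w=0$, all sites have the same lower and upper JT orbitals. Let their occupations in the minimizing state be $r_j$ and $\bar r_j$. Minimization over $q_j\ge0$ gives $E^{(0)}+gM\ge\langle T\rangle+g\sum_jD_j$, where

$$
D_j=r_j+\bar r_j-[\max(r_j-\bar r_j,0)]^2\ge r_j(1-r_j)+\bar r_j(1-\bar r_j)+2r_j\bar r_j .
$$

Call $j$ full if $r_j\ge1/2$. Put $d_j=1-r_j+\bar r_j$ for a full site and $d_j=r_j+\bar r_j$ otherwise, so that $D_j\ge d_j/2$.

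Let $\gamma^{\mu\nu}$ be the elements of the one-body density matrix across a bond, in the JT orbitals. The diagonal elements of $\gamma^2\le\gamma$ imply

$$
\sum_jD_j\ge\sum_{\rm bonds}\sum_{\mu\nu}z_{\mu\nu}|\gamma^{\mu\nu}|^2 .
$$

Here $z_{\mu\nu}=3$ if an index is the upper orbital of a full site, and $z_{\mu\nu}=2$ otherwise.

The hopping energy of a bond is $-2t\sum\beta_\mu\beta_\nu\,{\rm Re}\,\gamma^{\mu\nu}$, where the unit vector $\beta$ represents the orbital $b$. Thus $\langle T\rangle\ge-Nt^2/g-(g/2)\sum D_j$. Localized electrons give $E^{(0)}+gM\le0$, and hence $\sum d_j\le4Nt^2/g^2$.

Call the lower orbitals of full sites filled, and all other orbitals vacant. Since $0\le\gamma\le1$, an element between two filled or two vacant orbitals is at most $\sqrt{d_jd_{j+1}}$ in modulus. These elements contribute $O(Nt^3/g^2)$ to $\langle T\rangle$.

Each remaining element lowers the energy by at most $t^2\beta_\mu^2\beta_\nu^2/(gz_{\mu\nu})$. The gain is therefore at most $t^2/2g$ on a bond with one full end, $t^2/6g$ on a bond with two, and zero on a bond with none.

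There are $N_0=xN+O(Nt^2/g^2)$ sites that are not full. If $N_1\le2N_0$ bonds have one full end, then $N-N_0-N_1/2$ have two. The gain is largest at $N_1=2N_0$, so

$$
E^{(0)}+gM\ge-N\left[\frac{xt^2}g+\frac{(1-2x)t^2}{6g}\right]-O(Nt^3/g^2).\tag{11}
$$

For $U\le g$ we have $1/(4g+U)-1/6g\ge1/30g$. Equations (10) and (11) then prove (ii).

### 3.5 Stress on two centers

Return to one electron on a single bond, and add a stress along $z$, namely $-2g\sigma(q_1^{(3)}+q_2^{(3)})$. Without the constraint (2), the optimal distortions are $\mathbf q_j=\langle\boldsymbol\tau_j\rangle+(0,\sigma)$.

The argument of Sec. 3.1 shows that the minimum is attained by a pure $b$ state or a localized $a$ state. Apart from a common constant, their energies are $-\delta-2g\sigma$ and $2g\sigma$.

- If $\sigma\le-\delta/4g$, the $a$ state is optimal. Its distortions $\sigma-1$ and $\sigma$ are both negative.
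- If $\sigma>-\delta/4g$, the $b$ state is optimal, with distortions $m_j+\sigma$. For $g\le t$ these are equal. For $g>t$ both are positive, because $m_j\ge m_1m_2=t^2/4g^2>\delta/4g$.

In each case the unconstrained minimum has $w=0$. Thus $E^{(0)}\le E^{(1)}$ for every $\sigma$. The reversal suggested in Ref. [3] does not occur once $\theta_1$ is allowed to relax.

## 4. Zigzag Paths and Paired-Stripe Structures

We now enlarge the model in three ways.

- The distortions are either static and freely optimized, or quantum. In the latter case $H_j$ includes an isotropic kinetic energy with any finite ionic mass.
- $H_j$ includes a uniform stress $-2g\boldsymbol\sigma\cdot\mathbf q_j$.
- We add a repulsion $W=\sum_{i<j}V_{j-i}n_in_j$, with $V_r\ge0$ and $V\equiv\sum_rV_r<\infty$.

Let $E(\Gamma)$ be the ground-state energy and $\mathcal C(\Gamma)$ the set of corners.

**Theorem 2.** *Let $U=\infty$ and $1\le M\le N-2$. Then $E(\Gamma')<E(\Gamma)$ in each of the following cases.*

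*(a) $\mathcal C(\Gamma')$ is a proper subset of $\mathcal C(\Gamma)$, with $\sigma^{(2)}=0$ and $\sigma^{(3)}\le0$ (no stress, or compression along $z$).*

*(b) $\boldsymbol\sigma$ is arbitrary, $\Gamma$ has a corner, and $\Gamma'$ is the lower of the two straight paths.*

*Suppose in addition that, for a fixed $L$, every $L$ consecutive sites meet $\mathcal C(\Gamma)\setminus\mathcal C(\Gamma')$, and that $M/N\to1-x\in(0,1)$. Then $E(\Gamma)-E(\Gamma')\ge cN$ for some $c>0$ and all large $N$.*

The proof starts from the familiar replacement of a wavefunction by its modulus [1,10]. The main tasks are to choose a basis in which this replacement removes only the selected corners, and to bound the resulting gain.

### 4.1 Choice of basis

Shifting $\mathbf q_j$ by $\boldsymbol\sigma$ converts the stress into the field $-2g\boldsymbol\sigma\cdot\boldsymbol\tau_j$, up to a constant. We order the electrons along the chain. With no double occupancy, hopping then produces no fermion signs.

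The reflection $b_j\to-b_j$, $q_j^{(2)}\to-q_j^{(2)}$ exchanges $u_+$ and $u_-$ at site $j$.

In case (a), this reflection leaves $H_j$ invariant. On both paths we may therefore let each corner use $u_+$ to its left and $u_-$ to its right, and every other site use $u_+$ only. We take the basis $(a\pm b)/\sqrt2$ at the corners of $\Gamma'$, and $(a,b)$ elsewhere. In the rotated basis, the components of $u_\pm$ are $\cos15^\circ$ and $\sin15^\circ$, both positive.

In case (b), a reflection of all sites lets us assume $\sigma^{(2)}\le0$. It suffices to take $\Gamma'$ along $y$, and we use the basis $(a,b)$ everywhere.

In both cases, all hopping elements of $\Gamma'$ are negative, and those of $\Gamma$ have the same moduli.

In either orbital basis we can write $\mathbf q\cdot\boldsymbol\tau=q^\parallel Z+q^\perp X$. Here $Z$ is diagonal with values $0,\pm1$, and $X$ exchanges the two orbitals with amplitude $+1$. We have $q^\perp=-q^{(2)}$ in the basis $(a,b)$, and $q^\perp=-q^{(3)}$ in the rotated basis. Our assumptions therefore give $\sigma^\perp\ge0$ at every site.

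For static distortions, let $H$ be the Hamiltonian of $\Gamma$ at its optimal distortions. Let $H'$ be that of $\Gamma'$ at the same distortions, with $q^\perp$ replaced by $|q^\perp|$.

For quantum distortions, let $H$ and $H'$ be the two full Hamiltonians. Use number states of oscillators centered at $q^\perp=0$ and $q^\parallel=-1$. The identity

$$
g(q^\parallel)^2-2gq^\parallel Z=g(q^\parallel+1)^2-2g(q^\parallel+1)(Z+1)+2gZ+g
$$

shows that all off-diagonal elements of $H_j$ are then nonpositive.

In all cases we have obtained a product basis $\{\xi\}$ in which $H$ is real and

$$
H'_{\xi\xi}=H_{\xi\xi},\qquad H'_{\xi\xi'}\le-|H_{\xi\xi'}|\quad(\xi\ne\xi').\tag{12}
$$

For a real ground state $\Psi$ of $H$, the trial state $|\Psi(\xi)|$ already gives $E(\Gamma')\le E(\Gamma)$.

### 4.2 Strict inequality

Divide the chain into blocks $B$ of $\ell$ sites, leaving fewer than $\ell$ sites over. Assume that each block has an interior site in $\mathcal C(\Gamma)\setminus\mathcal C(\Gamma')$.

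Define an operation $K_B$ on probability distributions as follows. With probability $\epsilon$, replace the electronic configuration in $B$ by a uniformly random one with the same electron number. Put $p=\Psi^2$ and $\tilde p=\prod_BK_Bp$. We use $\sqrt{\tilde p}$ as a trial state for $H'$.

In a state $\sqrt p$, the off-diagonal part of a site or bond term $O$ of $H'$ contributes $-S_O(p)$, where

$$
S_O(p)=\sum_{\xi\ne\xi'}|O_{\xi\xi'}|\sqrt{p_\xi p_{\xi'}}.
$$

If $O$ does not involve $B$, the Cauchy-Schwarz inequality gives $S_O(K_Bp)\ge S_O(p)$. In any case $S_O(K_Bp)\ge(1-\epsilon)S_O(p)$.

Below, $C$ denotes constants independent of $N$ and $\epsilon$. We have $\sum_OS_O(p)\le CN$. Indeed, optimal static distortions are bounded. In the quantum case the oscillator energy dominates the linear coupling, so the mean phonon number is $O(N)$.

The diagonal energy changes by at most $C\epsilon N$, because phonon numbers are untouched and each remaining term involves at most two blocks. Treating the bonds inside blocks separately, we obtain

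$$
E(\Gamma)-E(\Gamma')\ge\sum_B\sum_\zeta G(\psi_{B,\zeta})-C\epsilon N.\tag{13}
$$

Here $\psi_{B,\zeta}(\eta)$ is $\Psi$ as a function of the electronic configuration $\eta$ in $B$, with all other variables $\zeta$ fixed. With $T^B$ the hopping of $\Gamma$ inside $B$,

$$
G(\psi)=\sum_{\eta\ne\eta'}\left[T^B_{\eta\eta'}\psi_\eta\psi_{\eta'}+|T^B_{\eta\eta'}|\tilde\psi_\eta\tilde\psi_{\eta'}\right],\qquad\tilde\psi=\sqrt{K_B\psi^2}.
$$

Each term is at least $-\epsilon|T^B_{\eta\eta'}\psi_\eta\psi_{\eta'}|$. Thus $G(\psi)\ge-\epsilon t\ell\|\psi\|^2$ always.

Call a block active when it holds between $1$ and $\ell-2$ electrons. We claim that for an active block

$$
G(\psi)\ge\epsilon\Lambda(\epsilon)\|\psi\|^2,\qquad\Lambda(\epsilon)\to\infty\quad(\epsilon\to0).\tag{14}
$$

At fixed $\ell$ there are finitely many block types and electron numbers, so it suffices to treat one of each. If (14) failed, there would be unit vectors $\psi\to\psi^0$ with $G(\psi)/\epsilon$ bounded above along a sequence $\epsilon\to0$.

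Suppose first that $\psi^0$ has no zero component. At a removed corner $j$, choose a configuration with site $j-1$ occupied and sites $j,j+1$ empty. Move the electron to $j+1$ through $a_j$, and back through $b_j$. The product of these four hopping elements is negative. On at least one step, therefore, $T^B_{\eta\eta'}\psi^0_\eta\psi^0_{\eta'}>0$. The corresponding term of $G$ has a positive limit, which is a contradiction.

Suppose next that $\psi^0$ has a zero component. Hopping connects all configurations of the given electron number, since the block contains a hole and each hop permits either final orbital. Some hop thus joins $\eta$ and $\eta'$ with $\psi^0_\eta\ne0=\psi^0_{\eta'}$. If $Q$ is the number of configurations, then

$$
\tilde\psi_\eta\tilde\psi_{\eta'}-(1-\epsilon)|\psi_\eta\psi_{\eta'}|\ge\frac{\sqrt{1-\epsilon}\,|\psi_\eta|\,\epsilon/Q}{\tilde\psi_{\eta'}+\sqrt{1-\epsilon}\,|\psi_{\eta'}|}.
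$$

The denominator tends to zero, so $G/\epsilon\to\infty$ again. This proves (14).

Let $P_B$ be the probability that $B$ is active. Equations (13) and (14) give

$$
E(\Gamma)-E(\Gamma')\ge\epsilon\Big[\Lambda(\epsilon)\sum_BP_B-CN\Big].\tag{15}
$$

Taking the whole chain as one block, with $\epsilon$ small, proves the strict inequality.

### 4.3 Extensive energy difference

By (15), it remains to find a fixed $\ell\ge L+2$ for which $\bar P=(\ell/N)\sum_BP_B$ stays away from zero.

Let $\mathcal E_0$ and $\mathcal E_1$ be the lowest energies of an isolated empty and occupied site, and put

$$
E_{\rm at}=(N-M)\mathcal E_0+M\mathcal E_1+MV .
$$

An occupied-site ground state cannot be annihilated by both $u_+$ and $u_-$. In at least one bond direction, hopping therefore lowers the energy of one electron on two sites below $\mathcal E_0+\mathcal E_1$.

Since its corners have positive density, $\Gamma$ has a positive density of disjoint bonds in that direction. Put one electron on each of a fixed fraction of these bonds, and localize the other electrons. As $W\le MV$ in every configuration,

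$$
E(\Gamma)\le E_{\rm at}-c_0N,\qquad c_0>0.\tag{16}
$$

An inactive block is empty or has at most one hole. Its internal hopping has norm at most $2t$. It also contains at most $r+1$ sites $i$ with $n_i(1-n_{i+r})=1$, where $n_i=0$ beyond the chain. Consequently

$$
\frac{E_{\rm at}-E(\Gamma)}N\le t\left(\bar P+\frac3\ell+\frac\ell N\right)+\sum_rV_r\min\left\{1,\ \bar P+\frac{r+1}\ell+\frac\ell N\right\}.
$$

Choose $\ell$ large and then $N$ large. Comparison with (16) gives $\bar P\ge c_0/[2(t+V)]$. A fixed small $\epsilon$ in (15) now proves the last statement of Theorem 2.

### 4.4 Discussion of the stripe structures

At $x=s/(s+1)$, the paths of Ref. [6] have period $2(s+1)$. The WC path has two equally spaced corners per period. The PS path has $2s$ corners, so that $w_{\rm t}=x/(1-x)$.

Let $e$ denote the energy per site as $N\to\infty$. Let $e^{(w_{\rm t})}$ be its minimum over paths of this period with winding number $w_{\rm t}$. Deleting two corners per period lowers $w_{\rm t}$ by one. Under the stress condition of Theorem 2(a), we therefore have an analog of the Lieb-Mattis ordering:

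$$
e^{(0)}<e^{(1)}<\dots<e^{(s+1)}.\tag{17}
$$

Only two sites in each PS period are not corners. For $s\ge2$, at least one of the $s+1$ pairs $\{j,j+s+1\}$ thus consists of two corners. This pair is the corner set of a WC path. Hence

$$
e_{\rm straight}<e_{\rm WC}<e_{\rm PS}\qquad(x=2/3,\ 3/4,\ \dots).\tag{18}
$$

Both (17) and (18) hold for every $E_{\rm JT}>0$, with static or quantum distortions.

They also hold for all $U$ above a finite $U_0$, which depends on the other parameters. The variational principle gives $e_U\le e_\infty$. Conversely, the ground state at finite $U$ has on average $N_d\le CN/U$ doubly occupied sites. Measure which sites are doubly occupied and remove their electrons. This leaves each $\langle H_j\rangle$ unchanged, does not increase $W$, and changes $\langle T\rangle$ by at most $C\sqrt{NN_d}$.

The result is a mixture of states without double occupancy, with mean electron number $M-2N_d$. By concatenation, as in Sec. 3.2, $e_\infty$ is convex in the density and bounds the finite-chain energies from below up to $o(N)$. Its supporting line at $1-x$ then gives $e_U\ge e_\infty-C/\sqrt U$ for large $U$. The finitely many strict inequalities therefore persist.

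Some condition on $U$ is necessary in (17). At $x=1/2$, without phonons or repulsion, the CE-type zigzag path lies below the straight one [6,11]. Shen found numerically that this order reverses near $U\approx5t$ [12]. We have not estimated $U_0$, and we have not proved (18) at small $U$. Theorem 1(i) has no such restriction.

Reference [3] asked which "environment" could select $w_{\rm t}=x/(1-x)$. In the strongly correlated model, Theorem 2(b) excludes every uniform stress coupled linearly to the JT modes, whatever the coupling, the ionic mass, or the repulsion $W$. An equilibrium paired stripe must then rely on an ingredient absent here. Cooperative distortions of neighboring octahedra, and Coulomb forces that depend on the shape of the path, remain candidates.
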